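\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}[section]
\newcommand{\Av}{\operatorname{Av}}

\title{Permutations avoiding most partially ordered patterns have a nonrational generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bean, Nadeau, Pantone, and Ulfarsson showed that the class avoiding a partially ordered pattern (POP) has a regular insertion encoding exactly when the POP has height at most two, and conjectured that no other POP class has a rational generating function. We determine exactly which POP classes have a context-free insertion encoding; these have algebraic generating functions. We then prove the conjecture for a family containing asymptotically at least three quarters of all POPs, including new cases of a single classical pattern. The full conjecture remains open.
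\end{abstract}

\section{Introduction}

A \emph{partially ordered pattern (POP)} of size $k$ is a partial order $<_P$ on the labels $1,\ldots,k$. An \emph{occurrence} of $P$ in a permutation $\pi$ is a subword $\pi(i_1)\cdots\pi(i_k)$, with $i_1<\cdots<i_k$, in which $\pi(i_a)<\pi(i_b)$ whenever $a<_P b$. We say that $\pi(i_a)$ \emph{plays} the label $a$. The permutations with no occurrence of $P$ form the \emph{POP class} $\Av(P)$. Classical patterns correspond to chains. We write $a_n$ for the number of permutations of size $n$ in $\Av(P)$, set $A_P(x)=\sum_{n\ge0}a_nx^n$, and let $R_P$ be the radius of convergence of this series. The Marcus--Tardos theorem~\cite{MT} gives $R_P>0$.

A label is a \emph{middle label} if it is neither minimal nor maximal in $P$, and it is \emph{isolated} if it is comparable to no other label. A POP is \emph{bipartite} if it has no middle label. Reversing every relation of $P$ gives its \emph{dual}, which has the same generating function.

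POPs were introduced by Kitaev~\cite{Kitaev}, and the classes above were studied systematically by Gao and Kitaev~\cite{GK}. Bean, Nadeau, Pantone, and Ulfarsson~\cite{BNPU} proved that $\Av(P)$ has a regular insertion encoding if and only if $P$ is bipartite. In particular, $A_P$ is rational for every bipartite $P$. Our first result carries their classification from regular to context-free languages.

\begin{theorem}\label{thm:cf}
Let $P$ be a POP of size $k$. Then $\Av(P)$ has a context-free insertion encoding if and only if none of $1,\ldots,k-1$ is a middle label. In that case $A_P$ is algebraic.
\end{theorem}

A class can have a rational generating function without having a regular insertion encoding. On the evidence of their computations in size $5$, the same authors proposed that this never happens for POP classes.

\begin{conjecture}[{\cite[Conjecture 4.1]{BNPU}}]\label{conj}
The series $A_P$ is rational only when $P$ is bipartite.
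\end{conjecture}

The general results on this question that we know of concern chains. B\'ona~\cite{Bona20} proved nonrationality for every classical pattern of size $k\ge3$ whose two end entries are not $1$ and $k$, and hence for the patterns Wilf-equivalent to these. He recently~\cite{Bona26} added the patterns $1\oplus\gamma\oplus1$ with $\gamma$ sum indecomposable, among them $1324$.\footnote{The preprint~\cite{Bona22} announced the result for all patterns of size at least three. Its argument would apply equally to the rational class $\Av(123,213)$, and the later paper~\cite{Bona26} treats the question as open. We do not use~\cite{Bona22}.} Here $\oplus$ is the usual direct sum of permutations.

To state our second result we need three definitions. Let $P$ have size $k$.
\begin{itemize}
\item We call $P$ \emph{skew indecomposable} if $k\ge2$ and for each $1\le i<k$ there are labels $a\le i<b$ with $a<_P b$. We call $P$ \emph{indecomposable} if $P$ or its dual is skew indecomposable. This holds, for instance, whenever $k\geq 2$ and the labels $1$ and $k$ are comparable.
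\item A label $m$ is a \emph{pivot} if $1<_P m<_P k$, every non-isolated label $a<m$ satisfies $a<_P m$, and every non-isolated label $b>m$ satisfies $m<_P b$.
\item The \emph{concatenation} $P|Q$ is the disjoint union of $P$ and a POP $Q$, with each label of $Q$ increased by $k$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $P=P_1|\cdots|P_r$ with $r\ge1$, where each $P_i$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $P_i$ is bipartite.
\item[(b)] $P_i$ is indecomposable, and its first or last label is a middle label.
\item[(c)] $P_i$ or its dual has a pivot.
\end{enumerate}
Then $A_P$ is rational if and only if $P$ is bipartite.
\end{theorem}

This falls short of Conjecture~\ref{conj}, but it covers the majority of POPs.

\begin{theorem}\label{thm:most}
As $k\to\infty$, the proportion of POPs of size $k$ with a nonrational generating function is at least $3/4-o(1)$.
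\end{theorem}

Section~\ref{sec:cf} proves Theorem~\ref{thm:cf}. Section~\ref{sec:most} applies a criterion of B\'ona to the POPs in (b) and deduces Theorem~\ref{thm:most}. Section~\ref{sec:pivot} constructs an injection that handles the POPs in (c). For concatenations B\'ona's criterion is not available, and in Section~\ref{sec:concat} we finish the proof of Theorem~\ref{thm:main} with an arithmetic argument. Section~\ref{sec:rest} describes the consequences for classical patterns and what is still open.

\section{POP Classes with Context-Free Insertion Encodings}\label{sec:cf}

The insertion encoding of Albert, Linton, and Ru\v{s}kuc~\cite{ALR} builds a nonempty permutation by placing its entries in increasing order of value. At each stage, every maximal run of positions still to be filled is shown as a \emph{slot} $\diamond$. The next entry $v$ replaces one slot by $v$, $v\diamond$, $\diamond v$, or $\diamond v\diamond$. If this is the $i$th slot from the left, we record the letter $f_i$, $l_i$, $r_i$, or $m_i$, respectively, and we call $i$ the \emph{index} of $v$. Thus the index of $v$ is one more than the number of descents $\pi(p)\pi(p+1)$ to the left of $v$ that \emph{straddle} $v$, meaning $\pi(p)>v>\pi(p+1)$.

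A class has a \emph{context-free insertion encoding} if the words encoding its members use finitely many different letters and form a context-free language. We always number the slots from the left, and do not consider variants that number them from both ends.

The following lemma is essentially the result of~\cite{ALR} on insertion bounded classes. We include a short proof.

\begin{lemma}\label{lem:vpl}
If all indices in a finitely based class are at most $d$, then its insertion encoding is deterministic context-free and its generating function is algebraic.
\end{lemma}

\begin{proof}
Consider pushdown automata on the letters of index at most $d$ that push one symbol on each $m_i$, pop one symbol on each $f_i$ (if the stack is nonempty), and otherwise do not use the stack. These are \emph{visibly pushdown} automata. Alur and Madhusudan~\cite{AM} proved that they can be determinized and that their languages are closed under Boolean operations.

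Fix a permutation $\beta$. We describe such an automaton accepting the encodings of permutations that contain $\beta$. It nondeterministically selects $|\beta|$ entries as they are inserted and renames them $1,2,\ldots$. It keeps track of the current configuration with the unselected entries erased. This is a word $w_0\diamond w_1\diamond\cdots\diamond w_s$, where the $w_j$ may be empty and have total length at most $|\beta|$.

The finite control holds $w_0,\ldots,w_{\min(s,d)}$. While $s\ge1$, the stack holds $w_{d+1},\ldots,w_s$ from the top down, followed by $\min(s,d)-1$ dummy symbols, so its height is $s-1$. Each letter acts on one of the first $d$ slots, and so the update needs one push for $m_i$, one pop for $f_i$, and no stack operation otherwise. The automaton rejects if a letter refers to a slot that does not exist, and it accepts if it finishes with $s=0$ and $w_0=\beta$.

Taking $\beta$ empty gives all encodings over this alphabet. Removing the languages of the finitely many basis elements leaves the language of the class, which is therefore deterministic context-free. Such a language is unambiguous, so its generating function is algebraic by the Chomsky--Sch\"utzenberger theorem~\cite{CS}.
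\end{proof}

A POP class is finitely based, so it remains to decide when its indices are bounded.

\begin{theorem}\label{thm:bounded}
If $P$ has size $k$ and none of $1,\ldots,k-1$ is a middle label, then every index in $\Av(P)$ is less than $k$.
\end{theorem}

\begin{proof}
Suppose that an entry $v$ of $\pi$ has index at least $k$. Then $k-1$ descents to its left straddle it, and these descents are pairwise disjoint. For $1\le a<k$, let $a$ be played by the smaller entry of the $a$th descent if $a$ is minimal in $P$, and by the larger entry otherwise. Let $v$ play $k$.

Suppose $a<_P b$. If $a\ne k$, then $a$ is minimal and its entry is smaller than $v$. If $b\ne k$, then its entry is larger than $v$, because $b$ is not minimal. Every relation is therefore respected, and $\pi$ contains $P$.
\end{proof}

\begin{theorem}\label{thm:unbounded}
If $P$ has size $k$ and has a middle label $m<k$, then the indices in $\Av(P)$ are unbounded.
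\end{theorem}

\begin{proof}
Choose $a<_P m<_P b$. The entries playing these three labels form the same pattern $\sigma$ in every occurrence of $P$. Each permutation below has an entry of index $n$ and avoids the patterns listed beside it:
\[
\begin{array}{ll}
2n,\ n,\ 2n-1,\ n-1,\ \ldots,\ n+1,\ 1 &\qquad 123,\\
n+1,\ 1,\ n+2,\ 2,\ \ldots,\ 2n,\ n &\qquad 321,\\
2n,\ 1,\ 2n-1,\ 2,\ \ldots,\ n+1,\ n &\qquad 213\text{ and }231.
\end{array}
\]
This settles four choices of $\sigma$. If $\sigma$ is $132$ or $312$, then $a,b<m<k$, so a permutation containing $P$ has an occurrence of $\sigma$ that omits its last entry. The permutation
\[
n+2,\ n,\ n+3,\ n-1,\ \ldots,\ 2n+1,\ 1,\ n+1
\]
has no such occurrence, and its last entry has index $n+1$.
\end{proof}

Theorem~\ref{thm:cf} follows from Lemma~\ref{lem:vpl} and Theorems~\ref{thm:bounded} and~\ref{thm:unbounded}.

For example, take the POP with $1,2,4<_P5<_P3$, whose class is
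\[
\Av(12534,13524,21534,23514,31524,32514).
\]
Its generating function is listed as unknown in~\cite{BNPU}. The only middle label is $5$, so the generating function is algebraic. By Theorem~\ref{thm:end} below, it is not rational.

\section{Most POP Classes Are Not Rational}\label{sec:most}

Call $P$ \emph{subcritical} if it is indecomposable and $A_P(R_P)<\infty$. An indecomposable POP is avoided by a monotone permutation of every size, so it has $R_P\le1$. By Pringsheim's theorem $R_P$ is a singularity of $A_P$, and every singularity of a rational function is a pole. Hence a subcritical POP has a nonrational generating function.

We detect subcritical POPs with the following criterion, which B\'ona~\cite{Bona26} uses for classical patterns.

\begin{lemma}\label{lem:criterion}
Let $P$ be skew indecomposable. Then $\Av(P)$ is closed under skew sums. Let $b_n$ count its skew indecomposable members of size $n\geq 1$. If there is a $c\ge1$ with $a_n\le b_{n+c}$ for all $n\ge0$, then $P$ is subcritical.
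\end{lemma}

\begin{proof}
An occurrence of $P$ in a skew sum cannot have exactly its first $i$ entries in the first summand with $1\le i<k$, since some relation $a<_P b$ has $a\le i<b$. This proves closure, and so $A_P=1/(1-B)$ with $B(x)=\sum_{n\ge1}b_nx^n$. For $0<x<R_P$ we then have $x^cA_P(x)\le B(x)<1$. Letting $x$ increase to $R_P$ gives $A_P(R_P)\le R_P^{-c}$.
\end{proof}

The injection in the next proof also appears, for classical patterns, in~\cite[Section 6]{Bona26}.

\begin{theorem}\label{thm:end}
An indecomposable POP whose first or last label is a middle label is subcritical.
\end{theorem}

\begin{proof}
Passing to the dual if necessary, assume that $P$ is skew indecomposable of size $k$, and let $\pi\in\Av(P)$. Suppose that $k$ is a middle label. The last entry of $\pi\oplus1$ could only play $k$, and it is too large to do so because $k$ is not maximal. Thus $\pi\oplus1$ is a skew indecomposable member of $\Av(P)$. If $1$ is a middle label, the same is true of $1\oplus\pi$. In both cases Lemma~\ref{lem:criterion} applies with $c=1$.
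\end{proof}

This already proves the version of Conjecture~\ref{conj} for unlabeled posets.

\begin{corollary}
A poset is bipartite if and only if all of its labelings have rational generating functions.
\end{corollary}

\begin{proof}
One direction is the theorem of~\cite{BNPU}. For the other, take a chain $u<v<w$ in a poset of size $k$, give $u$ the label $1$ and $v$ the label $k$, and apply Theorem~\ref{thm:end}.
\end{proof}

To count the POPs covered by Theorem~\ref{thm:end}, we use the structure theorem of Kleitman and Rothschild.

\begin{theorem}[\cite{KR}]\label{thm:KR}
All but a proportion $o(1)$ of the partial orders on $\{1,\ldots,k\}$ have the following form. The elements split into levels $L_1,L_2,L_3$ of sizes $(\frac14+o(1))k$, $(\frac12+o(1))k$, and $(\frac14+o(1))k$. Every cover relation goes from some $L_i$ up to $L_{i+1}$, and every element is comparable to a proportion $\frac12+o(1)$ of each level adjacent to its own.
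\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
The uniform distribution on POPs of size $k$ is invariant under relabeling. It therefore suffices to fix a poset as in Theorem~\ref{thm:KR} and label it uniformly at random. For large $k$ no element is isolated, every non-maximal element lies below at least $k/9$ others, and every non-minimal element lies above at least $k/9$ others. The middle elements are those of $L_2$, so with probability $3/4-o(1)$ at least one of $1$ and $k$ is a middle label.

Condition on the two elements labeled $1$ and $k$, and suppose that one of them lies in $L_2$. The other is not isolated, so after passing to the dual if necessary, $1$ is not maximal and $k$ is not minimal. If $1<_P k$, then $P$ is skew indecomposable.

Otherwise the elements above $1$ receive distinct random labels from $\{2,\ldots,k-1\}$. The probability that all of these are less than $(k+1)/2$ is at most $2^{-k/9}$. The same bound holds for the probability that all elements below $k$ receive labels greater than $(k+1)/2$. Outside these two events there are labels $a\le(k+1)/2\le b$ with $1<_P b$ and $a<_P k$. Every $1\le i<k$ satisfies $i<b$ or $i\ge a$, so $P$ is again skew indecomposable. Theorem~\ref{thm:end} completes the proof.
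\end{proof}

\section{POPs with a Pivot}\label{sec:pivot}

When $1$ is minimal and $k$ is maximal, a new entry in a corner may create an occurrence of $P$. If $P$ has a pivot, we can instead color the entries red and blue and slide the red entries upward past the blue ones. The coloring is of the kind used by Claesson, Jel\'inek, and Steingr\'imsson~\cite{CJS} to bound growth rates. Our map inserts nothing between the existing positions, which is what allows isolated labels.

\begin{theorem}\label{thm:pivot}
A POP with a pivot is subcritical.
\end{theorem}

\begin{proof}
Let $P$ have size $k$ and pivot $m$. It is skew indecomposable because $1<_P k$. Let $P^-$ and $P^+$ be the POPs induced on the labels $1,\ldots,m$ and $m,\ldots,k$. Every relation between a label less than $m$ and a label greater than $m$ passes through $m$. So an occurrence of $P^-$ that ends at some entry and an occurrence of $P^+$ that starts at that entry together form an occurrence of $P$.

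Let $\pi\in\Av(P)$ have size $n$. Color an entry red if it ends an occurrence of $P^-$, and blue otherwise. Then no red entry starts an occurrence of $P^+$. As $m$ is maximal in $P^-$, the last entry of an occurrence of $P^-$ can be replaced by any later and larger entry. Therefore
\begin{equation}\label{eq:up}
\text{every entry above and to the right of a red entry is red.}
\end{equation}

Let $w$ be the word over $\{\mathsf R,\mathsf B\}$ that lists the colors from the largest value to the smallest. We define a colored permutation $\pi'$ of size $n+2$ on the positions $0,\ldots,n+1$ by three rules.
\begin{itemize}
\item Position $0$ is blue and position $n+1$ is red. The positions $1,\ldots,n$, whose entries we call \emph{old}, keep their colors.
\item The old entries of each color keep their relative order. The first entry is the largest blue entry, and the last entry is the smallest red entry.
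\item Read from the largest value to the smallest, the colors spell $\mathsf Rw\mathsf B$.
\end{itemize}
We identify each old entry with the entry of $\pi$ in the same position. The $i$th largest red entry of $\pi$ is the $i$th largest red entry of $\pi'$, and the $j$th largest blue entry of $\pi$ is the $(j+1)$st largest blue entry of $\pi'$. If the $i$th $\mathsf R$ precedes the $j$th $\mathsf B$ in $w$, then the $i$th $\mathsf R$ precedes the $(j+1)$st $\mathsf B$ in $\mathsf Rw\mathsf B$. Hence
\begin{equation}\label{eq:keep}
\text{a red entry that is above a blue entry in $\pi$ is still above it in $\pi'$.}
\end{equation}
If a red entry of $\pi'$ precedes a blue one, then both are old. So \eqref{eq:keep} shows that \eqref{eq:up} also holds in $\pi'$. We now prove four claims.

\emph{Claim 1. An entry of $\pi'$ other than the last is red if and only if it ends an occurrence of $P^-$ in $\pi'$.}

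Suppose that a blue entry ends such an occurrence. The entries playing the other non-isolated labels are below it and to its left, so they are blue by \eqref{eq:up}. The entry playing $1$ is among them, so it is not the largest blue entry. The occurrence therefore lies in the positions $1,\ldots,n$. Its relations involve only blue entries, so it is also an occurrence in $\pi$. This contradicts the definition of the coloring.

Conversely, let $u$ be an old red entry. Among the red entries of $\pi$ weakly below and weakly to the left of $u$, let $u_0$ be the leftmost. In an occurrence of $P^-$ in $\pi$ that ends at $u_0$, all other non-isolated labels are played by blue entries. By \eqref{eq:keep}, the same positions form an occurrence in $\pi'$. Since $u$ is still weakly above $u_0$ in $\pi'$, we may replace $u_0$ by $u$.

\emph{Claim 2. The map $\pi\mapsto\pi'$ is injective, even when the colors are forgotten.}

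Claim 1 recovers the colors of $\pi'$. From them we read off $w$, the color of each position of $\pi$, and the relative order of the entries of each color. These determine $\pi$.

\emph{Claim 3. The permutation $\pi'$ avoids $P$.}

Suppose that $u$ plays $m$ in an occurrence of $P$ in $\pi'$. Since $1<m<k$, the entry $u$ is old, and it is red by Claim 1. By \eqref{eq:up}, the non-isolated labels greater than $m$ are played by red entries. The entry playing $k$ is larger than $u$, so it is not the smallest red entry. Hence the labels $m,\ldots,k$ are all played by old entries, and these form an occurrence of $P^+$ in $\pi$. It starts at the red entry $u$, which is impossible.

\emph{Claim 4. The permutation $\pi'$ is skew indecomposable.}

Fix $0\le s\le n$. Let $S$ be the set of the first $s$ entries of $\pi$ and $T$ the set of its $s$ largest entries, and let them contain $p$ and $q$ red entries, respectively. The sets $S\setminus T$ and $T\setminus S$ have the same size, and every entry of the second is above and to the right of every entry of the first. By \eqref{eq:up}, either $S\setminus T$ is entirely blue or $T\setminus S$ is entirely red. In both cases $p\le q$.

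The first $s+1$ entries of $\pi'$ include $p$ red entries, whereas its $s+1$ largest entries include $q+1$. These two sets of entries thus differ for every $s$, which proves the claim.

Claims 2--4 give $a_n\le b_{n+2}$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

To illustrate the construction, let $P$ be the chain $1<_P2<_P3$ and let $\pi=3142$. The red entries are $4$ and $2$, so $w=\mathsf{RBRB}$. The new word is $\mathsf{RRBRBB}$, which makes the values $6,5,3$ red and the values $4,2,1$ blue. We obtain $\pi'=421653$.

\section{Concatenations of POPs}\label{sec:concat}

Concatenation is best described by exponential generating functions. Define the entire functions
\[
E_P(x)=\sum_{n\ge0}a_n\frac{x^n}{n!},\qquad
M_P(x)=1+(x-1)E_P(x)=\sum_{n\ge1}(na_{n-1}-a_n)\frac{x^n}{n!}.
\]
The second counts the permutations that contain $P$ but have no proper prefix containing $P$. A permutation contains $P|Q$ exactly when it contains $P$ and the entries after its shortest prefix containing $P$ contain $Q$. Cutting after that prefix gives
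\begin{equation}\label{eq:product}
M_{P|Q}=M_PM_Q.
\end{equation}
This is the analogue of Kitaev's product formula for multi-patterns~\cite{Kitaev}.

An \emph{exponential polynomial} is a finite sum $\sum_jp_j(x)e^{\lambda_jx}$ with $p_j\in\mathbb C[x]$ and distinct $\lambda_j\in\mathbb C$. A series $\sum c_nx^n$ is rational if and only if $\sum c_nx^n/n!$ is an exponential polynomial.

The leading asymptotic term cannot decide rationality here. For example, let $P$ have size $8$, with $1<_P2<_P3$ and $6<_P7<_P8$, and with $4$ and $5$ isolated. The POP of size one has $M=x$, and the Catalan asymptotics give $M\sim e^{4x}/(8\sqrt{\pi x})$ as $x\to+\infty$ for a chain of size three. By \eqref{eq:product}, $E_P(x)\sim e^{8x}/(64\pi)$, which is how an exponential polynomial behaves. We will therefore also use the integrality of the coefficients, through three classical theorems.
\begin{itemize}
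\item (Ritt's theorem, in the form proved by Berenstein and Dostal~\cite{BD}.) If a quotient of two exponential polynomials is entire, then it equals an exponential polynomial divided by a polynomial.
\item (Lindemann--Weierstrass.) The exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers.
\item (P\'olya~\cite{Polya}.) A power series with integer coefficients whose derivative is rational is itself rational.
\end{itemize}

\begin{lemma}\label{lem:quotient}
Let $N(x)=\sum c_nx^n/n!$ be an entire function with every $c_n$ an integer. If $N$ is a quotient of exponential polynomials, then $N$ is an exponential polynomial.
\end{lemma}

\begin{proof}
The polynomials $g\in\mathbb C[x]$ for which $gN$ is an exponential polynomial form an ideal, which is nonzero by Ritt's theorem. Let $h$ be its monic generator. A formal power series is an exponential polynomial exactly when some nonzero differential operator with constant coefficients annihilates it. Field automorphisms of $\mathbb C$, acting on coefficients, preserve this property and fix $N$. They therefore fix $h$, and so $h\in\mathbb Q[x]$.

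Write $hN=\sum_jp_j(x)e^{\lambda_jx}$ with every $p_j$ nonzero. The derivatives of $hN$ at $0$ are rational and satisfy a linear recurrence with constant coefficients, hence one with rational coefficients. It follows that the $\lambda_j$ and the coefficients of the $p_j$ are algebraic.

Suppose that $h$ has a root $\xi\ne0$. Then $\xi$ is algebraic and $\sum_jp_j(\xi)e^{\lambda_j\xi}=0$. By the Lindemann--Weierstrass theorem every $p_j$ vanishes at $\xi$. But then $h/(x-\xi)$ lies in the ideal, a contradiction. Thus $h=x^s$ for some $s\ge0$.

Since $x^sN$ is an exponential polynomial, the series $\sum_n(n+1)\cdots(n+s)c_nx^n$ is rational. It is the $s$th derivative of $\sum_nc_nx^{n+s}$, all of whose derivatives have integer coefficients. Applying P\'olya's theorem $s$ times shows that $\sum_n c_nx^n$ is rational.
\end{proof}

\begin{theorem}\label{thm:concat}
Let $P=P_1|\cdots|P_r$, where each $P_i$ is bipartite or subcritical and at least one is subcritical. Then $A_P$ is not rational.
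\end{theorem}

\begin{proof}
Suppose that $A_P$ is rational, so that $M_P$ is an exponential polynomial. Let $I$ be the set of $i$ for which $P_i$ is subcritical, and put
\[
N(x)=\prod_{i\in I}M_{P_i}(x)=\sum_{n\geq 0}c_n\frac{x^n}{n!}.
\]
The $c_n$ are nonnegative integers. For $i\notin I$ the series $A_{P_i}$ is rational by~\cite{BNPU}, so $M_{P_i}$ is a nonzero exponential polynomial. By \eqref{eq:product} and Lemma~\ref{lem:quotient}, $N$ is an exponential polynomial, say $N=\sum_jp_j(x)e^{\lambda_jx}$ with every $p_j$ nonzero.

For $i\in I$ let $g_i=1/R_{P_i}$, and let $g=\sum_{i\in I}g_i$. The class $\Av(P_i)$ is closed under skew sums or under direct sums, so its counting sequence is supermultiplicative. By Fekete's lemma the $n$th root of its $n$th term tends to $g_i$. Consequently $\log M_{P_i}(x)\sim g_ix$, and so $\log N(x)\sim gx$, as $x\to+\infty$.

In particular $N$ is not a polynomial. By Pringsheim's theorem applied to $\sum c_nx^n$, one of the $\lambda_j$ of largest modulus, say $\lambda_0$, is real and positive. All the other $\lambda_j$ have smaller real part, so $N(x)\sim p_0(x)e^{\lambda_0x}$. Therefore $\lambda_0=g$, and
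\begin{equation}\label{eq:liminf}
\liminf_{x\to+\infty}N(x)e^{-gx}>0.
\end{equation}

On the other hand, $0\le M_{P_i}(x)\le xE_{P_i}(x)$ for $x\ge0$. Integrating term by term gives
\[
\int_1^\infty\sum_{i\in I}M_{P_i}(x)e^{-g_ix}\,\frac{dx}{x}
\le\sum_{i\in I}\int_0^\infty E_{P_i}(x)e^{-g_ix}\,dx
=\sum_{i\in I}R_{P_i}A_{P_i}(R_{P_i})<\infty.
\]
Since $\int_1^\infty dx/x$ diverges, there is a sequence of values of $x$ tending to infinity along which all the functions $M_{P_i}(x)e^{-g_ix}$ with $i\in I$ tend to $0$. Their product is $N(x)e^{-gx}$, which contradicts \eqref{eq:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P$ is bipartite, then $A_P$ is rational by~\cite{BNPU}. Otherwise some $P_i$ satisfies (b) or (c). Every such $P_i$ is subcritical by Theorems~\ref{thm:end} and~\ref{thm:pivot}, so Theorem~\ref{thm:concat} applies.
\end{proof}

\section{Classical Patterns and the Remaining Cases}\label{sec:rest}

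A POP consisting of one chain and some isolated labels describes a classical pattern with lower bounds on the gaps around its entries. These are the \emph{distant patterns} studied by Dimitrov~\cite{Dimitrov}.

\begin{corollary}\label{cor:chains}
Let $P$ consist of a chain of size at least three, representing the pattern $q$, and any number of isolated labels. If $A_P$ is rational, then $q$ or its complement has the form
\[
1\oplus\gamma_1\oplus\cdots\oplus\gamma_r\oplus1,
\]
where $r\ge1$ and every $\gamma_i$ is sum indecomposable of size at least two. If moreover the labels of the chain are consecutive, then $r\ge2$.
\end{corollary}

\begin{proof}
Remove the isolated labels that precede or follow the whole chain, and call the result $Q$. Then $P$ is a concatenation of $Q$ with POPs of size one, so by Theorem~\ref{thm:concat} the POP $Q$ is not subcritical. Passing to the dual if necessary, we may assume that $q$ is skew indecomposable, and then so is $Q$. Its first label is therefore not maximal, and its last label is not minimal.

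By Theorem~\ref{thm:end}, $q$ must begin with its smallest entry and end with its largest. So it has the displayed form with sum indecomposable $\gamma_i$. A summand $\gamma_i$ of size one would give a pivot, which Theorem~\ref{thm:pivot} excludes. Finally, if $Q$ is a chain and $r=1$, then $A_Q(R_Q)\le2$ by~\cite[Theorem 5.1]{Bona26}, and $Q$ would be subcritical.
\end{proof}

Thus Conjecture~\ref{conj} holds for every distant pattern whose chain is monotone or has size three. It also holds for every classical pattern $\alpha\oplus1\oplus\omega$ with $\alpha$ and $\omega$ nonempty. To our knowledge this is new already for $1324657=132\oplus1\oplus213$. Up to symmetry, the only classical pattern of size at most six left undecided is the following.

\begin{question}
Is the generating function of $\Av(132546)$ finite at its radius of convergence?
\end{question}

Convergence at the radius cannot settle all of Conjecture~\ref{conj}, even for indecomposable POPs. Consider the POP with $1<_P2<_P3$ and $1<_P4$. It is skew indecomposable and not bipartite, and only the label $4$ prevents $2$ from being a pivot. Its class is $\Av(1234,1243,1342)$, whose generating function is
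\[
\frac{1-5x+(1+x)\sqrt{1-4x}}{1-5x+(1-x)\sqrt{1-4x}},
\]
see Callan and Mansour~\cite{CM}. This function has a pole at $\sqrt5-2$, and its nonrationality is visible only at the more distant branch point $1/4$. So the hypotheses of Theorems~\ref{thm:end} and~\ref{thm:pivot} cannot be weakened to the existence of a middle label, and a proof of the full conjecture will have to cover classes whose dominant singularity is a pole.

\end{document}
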